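\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quantitative isoperimetry for log-convex measures]{A short proof of the quantitative isoperimetric inequality for log-convex probability measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the quantitative isoperimetric inequality of Feo, Posteraro and Roberto for symmetric log-convex probability measures on the line. We keep at most two boundary points of the set, those which enclose the origin, and apply one convexity inequality to each. No set is shifted and no candidate minimizers are compared. The constants are at least as good as the original ones, and two assumptions of the original statement turn out to be unnecessary.
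\end{abstract}

\maketitle

\section{Introduction}

A quantitative isoperimetric inequality bounds the distance from a set to the extremal sets, its \emph{asymmetry} $\lambda$, in terms of its excess of perimeter, its \emph{deficit} $\delta$. For the Gaussian measure such a bound is due to Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}. On the line, their tool is to shift intervals so as to lower the perimeter without changing the measure. De Castro \cite{dC} extended this method to all symmetric log-concave probability measures on $\mathbb{R}$.

For a symmetric probability measure whose density is strictly log-convex on each half-line, the extremal sets have two shapes. They are unions of two symmetric tails when the measure $p$ is below $1/2$, and symmetric intervals when it is above (see Bobkov and Houdr\'e \cite{BH}, and also \cite{RCBM,FPR}). Under a regularity assumption, Feo, Posteraro and Roberto \cite[Theorem 4.7]{FPR} proved that
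\begin{equation}\label{eq:intro}
\delta(E)\geq c(p)\left[(1-\lambda)^2+(1-2p)\right]\lambda^2, \qquad p\leq \tfrac12 .
\end{equation}
The bracket accounts for the change of shape at $p=1/2$. Under further assumptions they also proved that $\delta(E)\geq c'\lambda^2$, with $c'$ independent of $p$, for sets that do not contain the origin.

Their proof, the only one we know of, first looks for the sets of least perimeter with prescribed measure and asymmetry. Repeated shifting and an enumeration of configurations leave seven families of sets. These are reduced to four, which are then compared and estimated in several ranges of $(p,\lambda)$.

\medskip

The aim of this note is to prove both inequalities without solving that minimization problem. The boundary of $E$ cuts the line into intervals, and we look only at the one around the origin. Either $E$ or its complement lies in the two tails outside this interval. The masses of these tails control at once the perimeter, the measure and the asymmetry. Convexity then gives the isoperimetric inequality with an explicit remainder (Section \ref{sec:iso}), and Taylor's formula turns the remainder into \eqref{eq:intro} (Section \ref{sec:quant}). We neither use nor recover the description of the constrained minimizers in \cite[Propositions 4.3 and 4.5]{FPR}.

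\medskip

Several ingredients have appeared before. Reading the convexity properties of $\log f$ on the function $f\circ F^{-1}$, where $f$ is the density and $F$ the distribution function, is an idea of Bobkov \cite{B}, adapted to the log-convex case in \cite{FPR}. Discarding all but one or two boundary points is a familiar way to prove non-quantitative inequalities on the line: see Rosales, Ca\~nete, Bayle and Morgan \cite[Section 4]{RCBM}, and Csat\'o \cite[Proposition 1]{Cs}, who combines it with convexity. The distinction between $0\in E$ and $0\notin E$, with a passage to the complement, occurs in the proof of \cite[Theorem 3.12]{FPR}. What we add is the observation that the two retained points also control the asymmetry.

\section{Log-convex measures: notation and convexity}\label{sec:def}

In this section we fix the class of measures and record the convexity inequality on which the proof rests.

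\begin{definition}[The class $\mathcal F$]
A probability measure $\mu$ on $\mathbb{R}$ belongs to $\mathcal F$ if it has an even, positive density $f$ such that $\log f$ is strictly convex on $(-\infty,0)$.
\end{definition}

Let $\mu\in\mathcal F$. On $(-\infty,0)$ the function $f$ is convex and integrable, so it tends to $0$ at $-\infty$ and is non-decreasing. We set $f(\pm\infty)=0$ and $f(0)=f(0^-)$; the value $f(0)=+\infty$ is allowed. Put
\[
F(x)=\mu((-\infty,x]), \qquad J(t)=f(F^{-1}(t)), \quad t\in[0,1].
\]
Then $J$ is continuous, $J(0)=0$ and $J(1-t)=J(t)$. Taking right derivatives, we have $J'=(\log f)'\circ F^{-1}$ on $(0,\frac12)$, which is strictly increasing. Hence $J$ is strictly convex on $[0,\frac12]$, and $J'(t)\geq J(t)/t>0$ for $t\in(0,\frac12)$.

From now on we fix $p\in(0,\frac12]$ and write $q=p/2$. The gap between $J$ and its tangent at $q$, to the right of $q$, is
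\[
R(s)=J(q+s)-J(q)-J'(q)s, \qquad 0\leq s\leq \tfrac12-q .
\]
The function $R$ is convex and strictly increasing, and $R(0)=0$. With $s_+=\max(s,0)$, we have
\begin{equation}\label{eq:tangent}
J(t)\geq J(q)+J'(q)(t-q)+R\big((t-q)_+\big), \qquad 0\leq t\leq\tfrac12 .
\end{equation}
Indeed, this is an identity for $t\geq q$, and for $t<q$ it says that $J$ lies above its tangent.

\section{Isoperimetric inequality}\label{sec:iso}

In this section we prove the isoperimetric inequality, with a remainder term, for every $\mu\in\mathcal F$.

For a Borel set $E$, let $E^0$ and $E^1$ be the sets of points where $E$ has Lebesgue density $0$ and $1$, respectively. The essential boundary and the perimeter of $E$ are
\[
\partial^M E=\mathbb{R}\setminus(E^0\cup E^1), \qquad P(E)=\sum_{x\in\partial^M E}f(x).
\]
Note that $P(E^c)=P(E)$. We shall compare $E$ with the union of two tails
\[
A_p=\big(-\infty,F^{-1}(q)\big)\cup\big(F^{-1}(1-q),+\infty\big),
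\]
which has measure $p$ and perimeter $2J(q)$.

\subsection{The central interval}

We first select the two boundary points. The following fact is standard; we include a proof.

\begin{lemma}\label{lem:interval}
Let $\mu\in\mathcal F$ and let $G$ be a Borel set with $P(G)<\infty$ and $0\notin G^1$. Then there exist $-\infty\leq x\leq0\leq y\leq+\infty$ such that
\[
\mu\big(G\cap(x,y)\big)=0 \qquad\text{and}\qquad P(G)\geq f(x)+f(y).
\]
\end{lemma}

\begin{proof}
Since $f$ is bounded away from $0$ on bounded sets, $\partial^M G$ is locally finite, and so it cuts $\mathbb{R}$ into open intervals. On each of them, $z\mapsto\int_0^z\mathbf 1_G$ is everywhere differentiable with derivative $0$ or $1$. By the intermediate value property of derivatives, this derivative is constant. Thus $G$ has zero or full measure in each interval.

One or two of the intervals have $0$ in their closure. Since $0\notin G^1$, the set $G$ has zero measure in at least one of these, say $(x,y)$. Its finite endpoints are distinct points of $\partial^M G$, which gives the bound on $P(G)$.
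\end{proof}

The next proposition is the main step. The set $G$ need not have measure $p$.

\begin{proposition}\label{prop:key}
Let $\mu\in\mathcal F$ and let $G$ be a Borel set with $0\notin G^1$. Then
\[
P(G)-P(A_p)\geq J'(q)\big(\mu(G)-p\big)+2R\left(\frac{\mu(G\setminus A_p)}{2}\right).
\]
\end{proposition}

\begin{proof}
We may assume that $P(G)<\infty$. Take $x,y$ from Lemma \ref{lem:interval}. Up to a null set, $G$ is contained in the union of the tails $(-\infty,x)$ and $(y,+\infty)$. Their masses $a=F(x)$ and $b=1-F(y)$ lie in $[0,\frac12]$, while each tail of $A_p$ has mass $q$. Therefore
\[
\mu(G)\leq a+b, \qquad \mu(G\setminus A_p)\leq(a-q)_++(b-q)_+ .
\]
On the other hand, by \eqref{eq:tangent} and the convexity of $R$,
\begin{align*}
P(G)-P(A_p)&\geq J(a)+J(b)-2J(q)\\
&\geq J'(q)(a+b-p)+2R\left(\frac{(a-q)_++(b-q)_+}{2}\right).
\end{align*}
The claim follows because $J'(q)>0$ and $R$ is increasing.
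\end{proof}

\subsection{Isoperimetric inequality with a remainder}

We now apply the proposition to a set or to its complement.

\begin{theorem}\label{th:iso}
Let $\mu\in\mathcal F$, let $E$ be a Borel set of measure $p\in(0,\frac12]$, and set $d=\mu(E\bigtriangleup A_p)$. Then
\begin{align}
P(E)-P(A_p)&\geq 2R\left(\frac d4\right) &&\text{if } 0\notin E^1, \label{eq:out}\\
P(E)-P(A_p)&\geq J'(q)(1-2p)+2R\left(\frac{2-2p-d}{4}\right) &&\text{if } 0\in E^1. \label{eq:in}
\end{align}
In particular $P(E)\geq P(A_p)$. Equality holds if and only if, up to a null set, $E=A_p$, or $p=\frac12$ and $E=A_p^c$.
\end{theorem}

\begin{proof}
Since $\mu(E)=\mu(A_p)$, we have $\mu(E\setminus A_p)=\frac d2$, and so $\mu(E^c\setminus A_p)=1-p-\frac d2$. Proposition \ref{prop:key} gives \eqref{eq:out} with $G=E$ and \eqref{eq:in} with $G=E^c$. Both lower bounds are non-negative. The first vanishes only if $d=0$, and the second only if $p=\frac12$ and $d=1$. As $P(A_p^c)=P(A_p)$, this settles the equality cases.
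\end{proof}

\section{Quantitative isoperimetric inequality}\label{sec:quant}

In this section we deduce the theorem of Feo, Posteraro and Roberto, and then test its sharpness. As in \cite{FPR}, the deficit and the asymmetry of a Borel set $E$ of measure $p\in(0,\frac12]$ are
\[
\delta(E)=P(E)-P(A_p), \qquad
\lambda(E)=
\begin{cases}
d & \text{if } p<\frac12,\\
\min(d,1-d) & \text{if } p=\frac12,
\end{cases}
\]
where $d=\mu(E\bigtriangleup A_p)$, so that $1-d=\mu(E\bigtriangleup A_p^c)$. For a null set both quantities vanish and there is nothing to prove. A set of measure greater than $\frac12$ has the same deficit and asymmetry as its complement.

\subsection{Lower bounds on the deficit}

Here is the main result.

\begin{theorem}\label{th:main}
Let $\mu\in\mathcal F$ with $J\in C^2(0,\frac12)$, let $p\in(0,\frac12]$, and suppose that $M(p):=\inf_{p/2\leq t<1/2}J''(t)>0$. Let $E$ be a Borel set of measure $p$ and asymmetry $\lambda$.
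\begin{itemize}
\item[$(i)$] With $c=\frac1{32}\min\big(16J'(\frac p2),M(p)\big)>0$, we have
\begin{align}
\delta(E)&\geq 2c\,\min\left\{\lambda^2,\,(1-\lambda)^2+(1-2p)\right\} \label{eq:min}\\
&\geq c\left[(1-\lambda)^2+(1-2p)\right]\lambda^2. \label{eq:product}
\end{align}
\item[$(ii)$] If $0\notin E^1$, then $\delta(E)\geq\frac1{16}M(p)\lambda^2$. In particular, if moreover $J'$ is concave on $(0,\frac12)$, then
\[
\delta(E)\geq c'\lambda^2 \qquad\text{with}\qquad c'=\tfrac1{16}J''(1/2^-)>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Let us compare this statement with \cite[Theorem 4.7]{FPR}.
\begin{itemize}
\item[(a)] There, the constant in \eqref{eq:product} is $\frac1{32}$ times the minimum of five numbers, two of which are $8J'(\frac p2)$ and $M(p)$. It is therefore at most our $c$.

\item[(b)] Point $(ii)$ is stated there under two more assumptions: $J'(0^+)=0$, and $J(t)\geq(2+\varepsilon)J(t/2)$ on $(0,\frac12)$ for some $\varepsilon\in(0,1)$. The constant is $\varepsilon J''(1/2^-)/32$, which is smaller than our $c'$.

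\item[(c)] The hypothesis $0\notin E^1$ is written $0\notin E$ in \cite{FPR}, where a set of finite perimeter is identified with a union of separated open intervals, that is, with $E^1$. Such a convention is needed, since deleting the point $0$ from a set changes neither its deficit nor its asymmetry.

\item[(d)] The assumptions on $J''$ serve only to bound $R$ from below. Theorem \ref{th:iso} is a stability estimate for the whole class $\mathcal F$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Taylor's formula gives $R(s)\geq\frac12M(p)s^2$. If $0\notin E^1$, then \eqref{eq:out} yields
\[
\delta(E)\geq\frac{M(p)}{16}\,d^2 .
\]
This proves Point $(ii)$: indeed $d\geq\lambda$, and if $J'$ is concave then $J''$ is non-increasing, so that $M(p)=J''(1/2^-)$.

If $0\in E^1$, then \eqref{eq:in} and $2-2p-d\geq1-d\geq0$ yield
\[
\delta(E)\geq J'(q)(1-2p)+\frac{M(p)}{16}(1-d)^2 .
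\]
In both cases, $\delta(E)\geq2c\min\{d^2,(1-d)^2+(1-2p)\}$. This is \eqref{eq:min}, because $d=\lambda$ when $p<\frac12$, while for $p=\frac12$ the minimum is unchanged when $d$ is replaced by $1-d$. Finally, \eqref{eq:product} follows from $2\min(u,v)\geq uv$ for $u,v\in[0,2]$.
\end{proof}

\subsection{Example of the Cauchy measure}

We close by checking that the right-hand side of \eqref{eq:min} has the correct form, using the sets called $E_2$ and $E_3$ in \cite{FPR}. For $0<p<\frac12$ and $0\leq\lambda\leq2p$, let
\[
E_{p,\lambda}=\left\{x\in\mathbb{R}: F(x)\in\left(\tfrac{\lambda-p}2,\tfrac{\lambda+p}2\right)+\mathbb{Z}\right\}.
\]
Through $F$, the set $A_p$ corresponds to an arc of length $p$ in $\mathbb{R}/\mathbb{Z}$, and $E_{p,\lambda}$ to the same arc rotated by $\lambda/2$. Hence $E_{p,\lambda}$ has measure $p$ and asymmetry $\lambda$, and
\[
\delta(E_{p,\lambda})=J\left(\frac{|\lambda-p|}2\right)+J\left(\frac{\lambda+p}2\right)-2J\left(\frac p2\right).
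\]
If $J\in C^2(0,\frac12)$, this equals $\frac14J''(\frac p2)\lambda^2+o(\lambda^2)$ as $\lambda\to0$, so the exponent $2$ is optimal. For the generalized Cauchy measure with density $\frac12(1+|x|)^{-2}$ we have $J(t)=2\min(t,1-t)^2$, and the formula becomes
\[
\delta(E_{p,\lambda})=\min\left\{\lambda^2,\,(1-\lambda)^2+(1-2p)\right\}.
\]
For this measure, then, \eqref{eq:min} is optimal for every $\lambda\in[0,2p]$ up to the factor $2c=\min(2p,\frac14)$.

\end{document}
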